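\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Converses to the Lebesgue--Rudin theorem]{Converses to the Lebesgue--Rudin theorem on separately continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain necessary and sufficient conditions for separately continuous functions to be of the first Baire class.

1. Let $X$ be first countable and paracompact. All separately continuous real functions on all products $X\times Y$ are of the first Baire class if and only if $X$ can be approximated, by means of partitions of unity, by finite linked systems of finite sets. The same condition characterizes the local form of this property among all completely regular spaces. Such a space need not be quarter-stratifiable, which answers a question of T.~Banakh.

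2. If $X$ is arbitrary and $Y$ is compact, then every Baire measurable separately continuous function on $X\times Y$ is of the first Baire class. Thus weakly Moran spaces are Moran spaces.

3. If, in addition, $X$ is a Baire space, then Souslin measurability of a separately continuous function already implies the Namioka property. Borel measurability does not.
\end{abstract}

\maketitle

\section{Introduction}

A real function on a topological space is of {\it the first Baire class} if it is a pointwise limit of a sequence of continuous functions. It is {\it Baire measurable} if it lies in the smallest class that contains the continuous functions and is closed under such limits. It is of {\it the first Lebesgue class} if preimages of open sets are $F_\sigma$-sets. For $f:X\times Y\to\R$ we write $f^x(y)=f_y(x)=f(x,y)$, and we put $\supp h=\{x:h(x)\ne0\}$. Supports of continuous functions are called {\it functionally open} sets. Compact, paracompact and completely regular spaces are assumed Hausdorff, and all partitions of unity are locally finite.

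Lebesgue \cite{Le} proved that separately continuous functions on $\R^2$ are of the first Baire class. A space $X$ has {\it the $B$-property} ({\it the $L$-property}) if, for each space $Y$, all separately continuous functions $X\times Y\to\R$ are of the first Baire (Lebesgue) class. Rudin \cite{Ru} established the $B$-property for metrizable spaces by means of the sums
\begin{equation}\label{e:rudin}
f_n(x,y)=\sum_{i\in I_n}h_{n,i}(x)f(x_{n,i},y),
\end{equation}
where $(h_{n,i}:i\in I_n)$ are partitions of unity on $X$ and $x_{n,i}\in X$. The argument needs only that each neighborhood of each point $x$ contain, for large $n$, all $x_{n,i}$ with $h_{n,i}(x)>0$. Spaces admitting such data are Sobchuk's {\it $PP$-spaces} (see \cite{My,KMM}).

Banakh \cite{Ba} called $X$ {\it quarter-stratifiable} if there are open covers $(g(n,p):p\in X)$, $n\in\N$, such that $p_n\to x$ whenever $x\in g(n,p_n)$ for all $n$. Every $PP$-space is quarter-stratifiable. Mykhaylyuk \cite{My} identified Hausdorff $PP$-spaces with the metrically quarter-stratifiable spaces of \cite{Ba}. Several necessary conditions for the $B$-property are also known \cite{Ba,Bu,My}. For instance, a Lindel\"of subspace of a completely regular space with this property has a weaker separable metrizable topology \cite[Theorem 4.2]{My}. These conditions do not produce approximations like (\ref{e:rudin}). This leads to the following problem, whose second part is taken from \cite[Question 6.3]{Ba} and was left open in \cite[Question 1.3]{My}.

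\begin{question}\label{q:1}
Which spaces have the $B$-property? Must they be quarter-stratifiable?
\end{question}

Another line of research concerns a compact second factor. Following Vera \cite{Ve}, we call $X$ a {\it Moran} ({\it weakly Moran}) space if all separately continuous functions on products of $X$ with compact spaces are of the first Baire class (Baire measurable). By results of Moran and Rosenthal \cite{Mo,Ro}, the compact Moran spaces are those with the countable chain condition. Vera described the separately continuous functions of the first Baire class when $X$ is completely regular and satisfies this condition.

A function on $X\times Y$ has {\it the Namioka property} \cite{Na} if it is continuous at all points of $G\times Y$ for some dense $G_\delta$-set $G\subseteq X$. Answering a question of Vera, Mykhaylyuk \cite[Theorem 5.3]{My} proved this property for Baire measurable separately continuous functions on the product of a Baire space and a compact space.

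\begin{question}\label{q:2}
Which Baire classes occur among separately continuous functions with a compact factor? Which weaker kinds of measurability imply the Namioka property?
\end{question}

Our main result, Theorem \ref{t:main}, shows that Rudin's sufficient condition becomes necessary when the values $f(x_{n,i},y)$ in (\ref{e:rudin}) are replaced by generalized medians of finitely many values. It characterizes the $B$-property for first countable paracompact spaces, and the local form of this property for all completely regular spaces. Section 4 answers the second part of Question \ref{q:1} negatively and shows that first countability cannot be omitted. We do not characterize the $B$-property itself for arbitrary spaces, and we do not know whether paracompactness can be omitted.

Sections 5 and 6 deal with Question \ref{q:2}. With a compact factor, every Baire measurable separately continuous function is a limit of sums (\ref{e:rudin}), so no class above the first occurs (Theorem \ref{t:collapse}). Theorem \ref{t:namioka} extends Mykhaylyuk's theorem to Souslin measurable functions.

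\section{Linked $PP$-spaces}

A {\it linked system} in $X$ is a nonempty finite family $\mathcal L$ of finite subsets of $X$ such that $A\cap A'\ne\emptyset$ for all $A,A'\in\mathcal L$. We call $X$ a {\it linked $PP$-space} if there are partitions of unity $(h_{n,i}:i\in I_n)$, $n\in\N$, and linked systems $\mathcal L_{n,i}$ in $X$ with the following property:

\smallskip
{\it for every $x\in X$ and every neighborhood $O$ of $x$ there is $n_0$ such that $O$ contains a member of $\mathcal L_{n,i}$ whenever $n\ge n_0$ and $h_{n,i}(x)>0$.}
\smallskip

The case $\mathcal L_{n,i}=\{\{x_{n,i}\}\}$ gives the $PP$-spaces.

We say that $X$ has {\it the local $B$-property} if the following holds. For every space $Y$ and every $f:X\times Y\to\R$ with continuous sections $f^x$, there are continuous $f_n:X\times Y\to\R$ such that $f_n(x,y)\to f(x,y)$ whenever $f_y$ is continuous at $x$. This is what the proofs of Lebesgue and Rudin give, and it implies the $B$-property.

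\begin{proposition}\label{p:suff}
Every linked $PP$-space has the local $B$-property.
\end{proposition}

\begin{proof}
We use the max-min formula familiar from de Groot's superextensions. The functions
$$
f_n(x,y)=\sum_{i\in I_n}h_{n,i}(x)\max_{A\in\mathcal L_{n,i}}\min_{a\in A}f(a,y)
$$
are continuous. Suppose that $|f_y-f(x,y)|<\varepsilon$ on a neighborhood $O$ of $x$, and that $O$ contains some $A_0\in\mathcal L_{n,i}$. The minimum over $A_0$ exceeds $f(x,y)-\varepsilon$. Every $A\in\mathcal L_{n,i}$ meets $A_0$, so the minimum over $A$ is less than $f(x,y)+\varepsilon$. Hence $|f_n(x,y)-f(x,y)|<\varepsilon$ for large $n$.
\end{proof}

Two standard facts will be used repeatedly. If $d$ is a continuous pseudometric on $X$ and $\varepsilon>0$, then by Stone's theorem there are a partition of unity $(h_i)$ and points $c_i\in X$ with $d(x,c_i)<\varepsilon$ on $\supp h_i$. We call this a {\it $(d,\varepsilon)$-partition with centers $c_i$}. If $Y$ is compact and $g:X\times Y\to\R$ is continuous, then $x\mapsto g^x$ is continuous for the supremum norm $\|\cdot\|$.

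A {\it marked family} on $X$ is an indexed family $\mathcal P=((U_p,\omega_p):p\in P)$, where $(U_p:p\in P)$ is a $\sigma$-locally finite indexed family of functionally open sets and the {\it marks} $\omega_p$ are arbitrary objects. The set $\mathcal P[x]=\{\omega_p:x\in U_p\}$ is countable for each $x\in X$.

\begin{proposition}\label{p:closure}
Let $\Omega$ be a set. Suppose that a marked family $\mathcal P_{\bar\omega}$ with marks in $\Omega$ is given for each finite, possibly empty, sequence $\bar\omega$ in $\Omega$. Then there is a marked family $\mathcal P$ with marks in $\Omega$ such that $\mathcal P_{\bar\omega}[x]\subseteq\mathcal P[x]$ whenever all terms of $\bar\omega$ belong to $\mathcal P[x]$.
\end{proposition}

\begin{proof}
Let $\mathcal P^0$ be empty. Form $\mathcal P^{k+1}$ by adding to $\mathcal P^k$ all pairs $(U_1\cap\dots\cap U_r\cap U,\omega)$, where $r\ge0$, the pairs $(U_j,\omega_j)$ come from $\mathcal P^k$, and $(U,\omega)$ comes from $\mathcal P_{(\omega_1,\dots,\omega_r)}$. Split each family involved into a sequence of locally finite layers. If we fix $r$ and the numbers of the $r+1$ layers used, the resulting intersections form a locally finite family. Thus every $\mathcal P^k$ is a marked family, and their union is as required.
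\end{proof}

For a single filter, conditions $(a)$ and $(b)$ below amount to Laflamme's diagonalizability by universal sets \cite{La}. Laczkovich and Rec\l aw \cite{LR} connected that notion with filter limits of the first Baire class; see also \cite{DS}.

\begin{proposition}\label{p:criterion}
Let $\mathcal T$ be a marked family on $X$. For each of its marks $t$ let $\mathcal A_t$ be a marked family whose marks are finite subsets of $X$. Suppose that for every $x\in X$ and every neighborhood $O$ of $x$:

$(a)$ for each $t\in\mathcal T[x]$, the set $O$ contains a member of $\mathcal A_t[x]$;

$(b)$ for some $t\in\mathcal T[x]$, the set $O$ meets every member of $\mathcal A_t[x]$.

\noindent Then $X$ is a linked $PP$-space.
\end{proposition}

\begin{proof}
Write $\mathcal T=((U_p,t_p):p\in P)$ and $\mathcal A_{t_p}=((U_q,A_q):q\in Q_p)$, with all index sets disjoint. For $q\in Q_p$ replace $U_q$ by $U_q\cap U_p$. Represent $P$ and $Q_p$ as increasing unions of sets $P_n$ and $Q_{p,n}$ that index locally finite families. Order $P$ linearly so that each $P_n$ is an initial segment.

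The set $R_n=P_n\cup\bigcup_{p\in P_n}Q_{p,n}$ indexes a locally finite family. Choose continuous $\varphi_r:X\to[0,1]$ with $U_r=\supp\varphi_r$. Then
$$
d_n(x,x')=\sum_{r\in R_n}|\varphi_r(x)-\varphi_r(x')|
$$
is a continuous pseudometric. Take a $(d_n,1/n)$-partition $(h_{n,i})$ with centers $c_{n,i}$.

Fix $n$ and $i$, and call $r\in R_n$ {\it active} if $\varphi_r(c_{n,i})>1/n$. There are finitely many active indices. If $h_{n,i}(x)>0$, then $x\in U_r$ for every active $r$, and every $r\in R_n$ with $\varphi_r(x)>2/n$ is active.

Let $S$ be the union of the sets $A_q$ with $q$ active. Let $\mathcal L_{n,i}$ consist of all $A\subseteq S$ for which there is an active $p\in P$ such that

(1) $A$ meets $A_q$ for every active $q\in Q_p$;

(2) for every active $p'\le p$ there is an active $q\in Q_{p'}$ with $A_q\subseteq A$.

\noindent Suppose that $A$ and $A'$ are witnessed by $p$ and $p'\le p$. Then $A$ contains some $A_q$ with $q\in Q_{p'}$ active, and $A'$ meets this $A_q$. So $\mathcal L_{n,i}$ is a linked system unless it is empty, in which case we replace it by $\{\{c_{n,i}\}\}$.

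Now let $O$ be a neighborhood of $x$. Choose $p$ such that $x\in U_p$ and $t_p$ satisfies $(b)$. Only finitely many $p'\le p$ have $x\in U_{p'}$. For each of them $(a)$ gives $q(p')\in Q_{p'}$ with $x\in U_{q(p')}$ and $A_{q(p')}\subseteq O$. If $n$ is large and $h_{n,i}(x)>0$, then all these $p'$ and $q(p')$ are active. Since $x\in U_r$ for all active $r$, the index $p$ witnesses that $O\cap S\in\mathcal L_{n,i}$.
\end{proof}

\section{Characterization of spaces with the $B$-property}

\begin{theorem}\label{t:main}
For a completely regular space $X$ the following conditions are equivalent:

$(i)$ $X$ is a linked $PP$-space;

$(ii)$ $X$ has the local $B$-property.

\noindent If $X$ is first countable and paracompact, they are also equivalent to

$(iii)$ $X$ has the $B$-property.
\end{theorem}

\begin{proof}
We already know that $(i)\Rightarrow(ii)\Rightarrow(iii)$. We prove the two converses together. Under $(ii)$ let $Y=[0,1]^X$. Under $(iii)$, with $X$ first countable and paracompact, let $Y$ be the subspace of $[0,1]^X$ consisting of the continuous functions. In both cases the hypothesis, applied to the evaluation, gives continuous $e_n:X\times Y\to\R$ such that
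$$
e_n(x,y)\to y(x)\quad\text{whenever $y$ is continuous at $x$.}
$$
We shall verify the assumptions of Proposition \ref{p:criterion}.

\smallskip
{\it Step 1. Preliminary choices.} For $z\in Y$ and $n,k\in\N$ choose a locally finite functionally open cover $\mathcal U(z,n,k)$ of $X$, and for each member $U$ a finite set $S=S(z,n,k,U)\subseteq X$, such that
\begin{equation}\label{e:window}
|e_n(x,y)-e_n(x',y')|<1/k\quad\text{if } x,x'\in U \text{ and } y|_S=y'|_S=z|_S.
\end{equation}
In the second case this is possible by paracompactness and the continuity of $e_n$ at the points of $X\times\{z\}$. In the first case $Y$ is compact. There we take the supports of a $(d,\frac1{4k})$-partition for $d(x,x')=\|e_n^x-e_n^{x'}\|$, and use the continuity of $e_n^c$ at $z$ for each center $c$.

For $a\in X$ choose a countable set $\mathcal B_a\subseteq Y$ of functions equal to $1$ at $a$, such that every neighborhood of $a$ contains the support of one of them. In the first case the characteristic function of $\{a\}$ suffices. In the second case we use first countability.

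Apply Proposition \ref{p:closure} to the disjoint union $\Omega$ of $X$, $Y$ and the collection of functionally open subsets of $X$. We get a marked family $\mathcal P$ such that every $M_x=\mathcal P[x]$ has these properties:

(M1) $M_x$ contains the constant functions with rational values in $[0,1]$;

(M2) if $z\in Y\cap M_x$ and $x\in U\in\mathcal U(z,n,k)$, then $U\in M_x$ and $S(z,n,k,U)\subseteq M_x$;

(M3) if $z,z'\in Y\cap M_x$, $a\in X\cap M_x$ and $b\in\mathcal B_a$, then $(1-b)z+bz'\in M_x$;

(M4) the intersection of two functionally open sets from $M_x$ belongs to $M_x$.

\noindent For (M2) we assign to $z$ the pairs $(U,U)$ and $(U,s)$ with $U\in\mathcal U(z,n,k)$ and $s\in S(z,n,k,U)$. For the other properties we assign countably many pairs with first term $X$.

Let $\mathcal G_x$ be the collection of those functionally open sets from $M_x$ that contain $x$. It is nonempty, countable and closed under finite intersections. We need two observations.

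\smallskip
(A) {\it Let $z\in Y\cap M_x$, let $A\subseteq X\cap M_x$ be finite, let $z_a\in Y\cap M_x$ for $a\in A$, and let $W\supseteq A$ be open. Then some $\tilde z\in Y\cap M_x$ equals $z$ outside $W$ and satisfies $\tilde z(a)=z_a(a)$ for $a\in A$.}

Indeed, apply (M3) successively for $a\in A$, with $\supp b\subseteq W\setminus(A\setminus\{a\})$.

\smallskip
(B) {\it For every neighborhood $V$ of a point $y\in Y$ there are a finite set $E\subseteq X\cap M_x$ and $\eta>0$ with the following property. If $z\in Y$, $|z-y|<\eta$ on $E$, and $S\subseteq X\cap M_x$ is finite, then some $y'\in V$ equals $z$ on $S$.}

Indeed, choose a finite set $E_0$ and $\eta>0$ such that $V$ contains all $y'\in Y$ with $|y'-y|<\eta$ on $E_0$. Put $E=E_0\cap M_x$. By complete regularity there is a continuous $y':X\to[0,1]$ equal to $z$ on $S\cup E$ and to $y$ on $E_0\setminus M_x$.

\smallskip
{\it Step 2. We have $\bigcap\{\overline G:G\in\mathcal G_x\}=\{x\}$.} Let $x'$ belong to this intersection, and fix $y\in Y$ and $n,k\in\N$. Let $V$ be a neighborhood of $y$ on which $e_n^x$ and $e_n^{x'}$ differ from their values at $y$ by less than $1/k$. Take $E$ and $\eta$ from (B). By (A) and (M1) there is $z\in Y\cap M_x$ with $|z-y|<\eta$ on $E$.

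Choose $U\in\mathcal U(z,n,k)$ containing $x$. By (M2) and (B), some $y'\in V$ equals $z$ on $S(z,n,k,U)$. Also $U\in\mathcal G_x$, so $x'\in\overline U$, and (\ref{e:window}) gives $|e_n(x,y')-e_n(x',y')|\le1/k$. Hence $|e_n(x,y)-e_n(x',y)|\le3/k$. It follows that $e_n^x=e_n^{x'}$ for all $n$. Thus $y(x)=y(x')$ for all continuous $y\in Y$, and $x=x'$.

\smallskip
{\it Step 3. The families $\mathcal T$ and $\mathcal A_t$.} Let $\mathcal T$ consist of the pairs $(W\cap W'\cap G,(z,G,m))$, where $(W,z)$ and $(W',G)$ come from $\mathcal P$, $z\in Y$, $G$ is functionally open and $m\in\N$. Then
$$
\mathcal T[x]=(Y\cap M_x)\times\mathcal G_x\times\N.
$$
Fix $t=(z,G,m)$. Consider all choices of a pair $(W,z')$ from $\mathcal P$ with $z'\in Y$, a number $n\ge m$ and a set $U\in\mathcal U(z',n,4)$ such that $z'=z$ outside $G$ and, for $S=S(z',n,4,U)$,
\begin{equation}\label{e:force}
e_n(u,y)>1/2\quad\text{whenever } u\in U,\ y\in Y \text{ and } y|_S=z'|_S.
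\end{equation}
For each such choice put into $\mathcal A_t$ the pair
$$
\bigl(W\cap U,\ \{s\in S:z'(s)\ne z(s)\}\bigr).
$$
As in Proposition \ref{p:closure}, $\mathcal T$ and $\mathcal A_t$ are marked families.

\smallskip
{\it Step 4. Condition $(a)$.} Let $t=(z,G,m)\in\mathcal T[x]$, and let $O\subseteq G$ be an open neighborhood of $x$. Take a continuous $w:X\to[0,1]$ that vanishes outside $O$ and equals $1$ near $x$. Put $y=(1-w)z+w\in Y$. Since $y=1$ near $x$, we have $e_n(x,y)>3/4$ for some $n\ge m$.

Apply (B) to $V=\{y'\in Y:e_n(x,y')>3/4\}$. By (A) and (M1) there is $z'\in Y\cap M_x$ such that $z'=z$ outside $O$ and $|z'-y|<\eta$ on $E\cap O$. On $E\setminus O$ we have $z'=z=y$. Choose $U\in\mathcal U(z',n,4)$ containing $x$, and let $S=S(z',n,4,U)$. By (M2) and (B), some $y'\in V$ equals $z'$ on $S$. Now (\ref{e:window}) implies (\ref{e:force}). Thus $\{s\in S:z'(s)\ne z(s)\}$ is a member of $\mathcal A_t[x]$ contained in $O$.

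\smallskip
{\it Step 5. Condition $(b)$.} Suppose that $(b)$ fails for $x$ and $O$. It then fails for smaller neighborhoods too, so we may assume that $O$ is closed. Write $\mathcal G_x=\{H_1,H_2,\dots\}$. We construct functions $z_m\in Y\cap M_x$ vanishing on $O$ and sets $G_m\in\mathcal G_x$, starting with $z_1=0$ and $G_1=H_1$.

Given $z_m$ and $G_m$, take $A\in\mathcal A_{(z_m,G_m,m)}[x]$ disjoint from $O$. Let $z'$, $n_m\ge m$ and $S_m$ be the function, the number and the finite set that produce $A$ in Step 3. Then $z'\in M_x$, $S_m\subseteq M_x$, and $A$ is contained in the open set
$$
W_m=G_m\setminus\bigl(O\cup(S_m\setminus A)\bigr).
$$
By (A) there is $z_{m+1}\in Y\cap M_x$ equal to $z'$ on $A$ and to $z_m$ outside $W_m$. It vanishes on $O$ and equals $z'$ on all of $S_m$. By (\ref{e:force}),
\begin{equation}\label{e:bad}
e_{n_m}(x,y)>1/2\quad\text{for all } y\in Y \text{ with } y|_{S_m}=z_{m+1}|_{S_m}.
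\end{equation}
Using Step 2, choose $G_{m+1}\in\mathcal G_x$ contained in $G_m\cap H_{m+1}$ and disjoint from $S_m\setminus\{x\}$.

For $l\ge m$ we have $z_l=z_m$ outside $G_m$. By Step 2, the sequence $(z_m)$ is therefore eventually constant on a neighborhood of each point other than $x$. It is zero on $O$. Its limit $y$ thus belongs to $Y$ and vanishes on $O$. Moreover, $y=z_{m+1}$ on $S_m$, because $S_m\setminus\{x\}$ misses $G_{m+1}$ and both functions vanish at $x$. By (\ref{e:bad}), $e_{n_m}(x,y)>1/2$ for every $m$. This contradicts $e_n(x,y)\to y(x)=0$.

Proposition \ref{p:criterion} now gives $(i)$.
\end{proof}

Iterating the approximation one variable at a time raises the Baire class. The internal description avoids this loss.

\begin{corollary}
A countable product of first countable paracompact spaces with the $B$-property has the $B$-property.
\end{corollary}

\begin{proof}
Let $h^k_{n,i}$ and $\mathcal L^k_{n,i}$ witness that the $k$th factor is a linked $PP$-space, and fix a point $(a_k)$ of the product. At stage $n$ use the functions $\prod_{k\le n}h^k_{n,i_k}(x_k)$ and the systems of sets $A_1\times\dots\times A_n\times\{(a_k)_{k>n}\}$ with $A_k\in\mathcal L^k_{n,i_k}$. These systems are linked, and they show that the product is a linked $PP$-space.
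\end{proof}

\section{The $B$-property and quarter-stratifiable spaces}

The next result answers Banakh's question. Recall that a {\it Bernstein set} in an uncountable Polish space is a set which, together with its complement, meets every uncountable Borel set.

\begin{theorem}\label{t:plane}
There is a regular, first countable, hereditarily Lindel\"of space which has the $B$-property and is not quarter-stratifiable.
\end{theorem}

\begin{proof}
Let $v_1,v_2,v_3\in\R^2$ be unit vectors with zero sum. Split $\R^2$ into Bernstein sets $X_1,X_2,X_3$. For $x\in X_k$ and $\delta>0$ put
$$
N(x,\delta)=\{x\}\cup\{z:|z-x|<\delta,\ \langle z-x,v_k\rangle<\delta|z-x|\}.
$$
The sets $N(x,\delta)\setminus\{x\}$ are Euclidean open. So the sets $N(x,\delta)$ form neighborhood bases of a first countable topology finer than the Euclidean one. Call the resulting space $X$. It is regular, since the Euclidean closure of $N(x,\delta/2)$ lies in $N(x,\delta)$.

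For $x\in X_k$ the set $N(x,\delta)$ contains the half-disc $\{z:|z-x|<\delta,\ \langle z-x,v_k\rangle\le0\}$. Hence $X_k$ is a continuous image of a subspace of the product of the Sorgenfrey line and $\R$. That product is hereditarily Lindel\"of, and therefore so is $X$.

For $n\ge3$ take a partition of unity $(h_{n,i})$ on the Euclidean plane with $|x-c_{n,i}|<n^{-2}$ on $\supp h_{n,i}$. Let $\mathcal L_{n,i}$ consist of the two-element subsets of $\{c_{n,i}+v_j/n:j=1,2,3\}$. If $x\in X_k$, $h_{n,i}(x)>0$ and $z=c_{n,i}+v_j/n$ with $j\ne k$, then
$$
|z-x|<\frac2n,\qquad\langle z-x,v_k\rangle\le-\frac1{2n}+\frac1{n^2}<0.
$$
So $N(x,2/n)$ contains a member of $\mathcal L_{n,i}$. By Proposition \ref{p:suff}, $X$ has the $B$-property.

Suppose that covers $(g(n,p):p\in X)$ witness quarter-stratifiability. Choose countable subcovers $(g(n,p_{n,j}):j\in\N)$, and let $W_{n,j}$ be the Euclidean interior of $g(n,p_{n,j})$. Each $\bigcup_jW_{n,j}$ is dense in the Euclidean plane. Hence
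$$
G=\Bigl(\bigcap_n\bigcup_jW_{n,j}\Bigr)\setminus\{p_{n,j}:n,j\in\N\}
$$
is an uncountable Borel set. For $x\in G$ put $s_n(x)=p_{n,j}$, where $j$ is least with $x\in W_{n,j}$. Put $u_n(x)=(s_n(x)-x)/|s_n(x)-x|$. These maps are Borel, and $s_n(x)\to x$ in $X$.

The Borel set $G_k=\{x\in G:\limsup_n\langle u_n(x),v_k\rangle\le0\}$ therefore contains $G\cap X_k$, so $G\setminus G_k$ is countable. Take $x\in G_1\cap G_2\cap G_3$ and a cluster point $u$ of $(u_n(x))$. Then $|u|=1$ and $\langle u,v_k\rangle\le0$ for all $k$. This is impossible, because the vectors $v_k$ span the plane and have zero sum.
\end{proof}

We now show that first countability is needed for $(iii)\Rightarrow(i)$ in Theorem \ref{t:main}.

\begin{theorem}\label{t:fan}
There is a completely regular Lindel\"of space with the $B$-property which is not a linked $PP$-space.
\end{theorem}

\begin{proof}
Let $C=\{0,1\}^{\N}$ and let $T$ be the set of finite binary sequences. Give $K=T\cup C$ its usual compact metrizable topology. The points of $T$ are isolated, and a base at $x\in C$ consists of the sets $[x|k]$ of all sequences extending $x|k$. Let $B\subseteq C$ be a Bernstein set and $P=C\setminus B$.

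Let $\Phi=\N^2\cup\{\infty\}$ be the sequential fan. The points of $\N^2$ are isolated, and the sets $\Phi_g=\{\infty\}\cup\{(m,l):l\ge g(m)\}$, $g\in\N^{\N}$, form a base at $\infty$. Put $D=T\times\N\times\Phi$ and call the points $(t,j,\infty)$ {\it vertices}. Let $X=D\cup C$, and let $\pi:X\to K$ be the first projection on $D$ and the identity on $C$. Call $H\subseteq D$ {\it small} if it contains no vertices and meets each fiber of $\pi$ in a finite set.

Functions $g_x\in\N^{\N}$, $x\in P$, will be chosen below. For $x\in P$, $k\in\N$ and small $H$ put
\begin{gather*}
D(x,k)=\pi^{-1}(\{x|m:m\ge k\}),\qquad
Z_x=\bigcup_{m\in\N}\{x|m\}\times\{1,\dots,g_x(m)\}\times\Phi_{g_x},\\
O(x,k,H)=\{x\}\cup\bigl(D(x,k)\setminus(Z_x\cup H)\bigr).
\end{gather*}
Make $D$ an open subspace of $X$. Take the sets $\pi^{-1}([x|k])$ as a base at $x\in B$, and the sets $O(x,k,H)$ as a base at $x\in P$. Then $\pi$ is continuous and $X$ is a $T_1$-space with a base of clopen sets. Any family of sets $\pi^{-1}([t])$, $t\in T$, that covers $B$ omits only countably many points of $X$. Hence $X$ is Lindel\"of.

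\smallskip
{\it The space $X$ has the $B$-property for any choice of the $g_x$.} By \cite[Proposition 2.1]{My}, a space $X$ has the $B$-property if $\{(x,y):y(x)\ne0\}$ is a countable union of functionally closed subsets of $X\times C_p(X)$. Here $C_p(X)$ is the space of continuous real functions with the pointwise topology. By symmetry it suffices to treat the set $\{(x,y):y(x)>0\}$.

Its part over $D$ is the union of the functionally closed sets $\{d\}\times\{y:y(d)\ge r\}$, where $d\in D$ and $r>0$ is rational. For such $r$, for $k\in\N$ and for a vertex $v=(t,i,\infty)$, define subsets of $C\times C_p(X)$ by the following conditions:

$E(r,k)$: \ $y(x|m,j,\infty)\ge r$ for all $m\ge k$ and all $j$;

$E(r,k,v)$: \ $y(v)\le r$, and for all $m\ge k$ and $j>l$,
$$
y(t,i,(m,l))\ge2r\quad\text{or}\quad y(x|m,j,\infty)\ge r.
$$
These sets are preimages of closed subsets of the metrizable space $K\times\R^D$ under $(x,y)\mapsto(\pi(x),y|_D)$. So they are functionally closed.

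Suppose that $(x,y)$ belongs to one of them. Then, for each $m\ge k$, we have $y\ge r$ at all but finitely many vertices over $x|m$. For $E(r,k,v)$ this follows from $(t,i,(m,l))\to v$ as $l\to\infty$. Every neighborhood of $x$ contains such a vertex, so $y(x)\ge r$.

Conversely, let $x\in C$ and $y(x)>2r$. Choose a basic neighborhood of $x$, with parameter $k$, on which $y>2r$. Assume that $(x,y)\notin E(r,k)$. Then $x\in P$, the neighborhood has the form $O(x,k,H)$, and $y(v)<r$ for a vertex $v=(t,i,\infty)\in D(x,k)$. Choose $k'\ge k$ such that $H$ contains no point $(t,i,(m,l))$ with $m\ge k'$. If $m\ge k'$ and $y(t,i,(m,l))<2r$, then this point lies in $Z_x$, so $l\ge g_x(m)$. Consequently $(x|m,j,\infty)\in O(x,k,H)$ for all $j>l$. Thus $(x,y)\in E(r,k',v)$, and the $B$-property follows.

\smallskip
{\it Choice of the $g_x$.} Consider all sequences $\lambda=(\lambda_n)$ of Borel maps from $C$ to the countable discrete set of finite families of finite subsets of $D$. There are continuum many such sequences, so we can split $P$ into uncountable sets $P_\lambda$.

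Let $x\in P_\lambda$. If there are $n_1<n_2<\dots$ and $A_k\in\lambda_{n_k}(x)$ with $A_k\subseteq D(x,k)$, fix one such choice. The set $\bigcup_kA_k$ meets each fiber of $\pi$ in a finite set, so we can choose $g_x$ such that $Z_x$ contains all its vertices. Otherwise choose $g_x$ arbitrarily.

Suppose that $h_{n,i}$ and $\mathcal L_{n,i}$ make $X$ a linked $PP$-space. Since $X$ is Lindel\"of, we may assume that $I_n\subseteq\N$. Let $W_{n,i}$ be the set of $x\in C$ such that $\pi^{-1}([x|k])\subseteq\supp h_{n,i}$ for some $k$. These sets are open in the Cantor set. The set $W_n=\bigcup_iW_{n,i}$ contains $B$, so $C\setminus W_n$ is countable. For $x\in W_n$ let $i_n(x)$ be the least $i$ with $x\in W_{n,i}$, and put
$$
\lambda_n(x)=\{A\in\mathcal L_{n,i_n(x)}:A\subseteq D\}.
$$
Put $\lambda_n(x)=\emptyset$ outside $W_n$. The maps $\lambda_n$ are Borel.

Take $x\in P_\lambda\cap\bigcap_nW_n$ lying in no member of any $\mathcal L_{n,i}$. For each $k$, the neighborhood $O(x,k,\emptyset)$ contains a member of $\lambda_n(x)$ for all large $n$. Hence numbers $n_k$ and sets $A_k$ were fixed for $x$ above. The points of $\bigcup_kA_k$ that are not vertices form a small set $H$, and $O(x,1,H)$ misses every $A_k$. But for large $k$ it contains a member of the linked system to which $A_k$ belongs. This is a contradiction.
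\end{proof}

\section{Moran spaces}

When the second factor is compact, no assumption on $X$ is needed and the original sums (\ref{e:rudin}) suffice.

\begin{theorem}\label{t:collapse}
Let $X$ be a topological space, $Y$ a compact space and $f:X\times Y\to\R$ a separately continuous function. The following conditions are equivalent:

$(i)$ $f$ is Baire measurable;

$(ii)$ $f$ is of the first Baire class;

$(iii)$ there are partitions of unity $(h_{n,i}:i\in I_n)$ on $X$ and points $x_{n,i}\in X$ such that for every $x\in X$
$$
\lim_{n\to\infty}\max\{\|f^{x_{n,i}}-f^x\|:h_{n,i}(x)>0\}=0.
$$
\end{theorem}

\begin{proof}
Under $(iii)$ the sums (\ref{e:rudin}) converge to $f$. So $(iii)\Rightarrow(ii)\Rightarrow(i)$.

Assume $(i)$. There are continuous $g_k:X\times Y\to[0,2^{-k}]$, $k\in\N$, such that $f$ takes equal values at any two points at which all the $g_k$ do. Indeed, the functions with this property include the continuous ones and are closed under pointwise limits of sequences. Put
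$$
d(x,x')=\sum_k\|g_k^x-g_k^{x'}\|,\qquad
\rho_x(y,y')=\sum_k|g_k(x,y)-g_k(x,y')|.
$$
These are continuous pseudometrics on $X$ and $Y$, and $|\rho_x-\rho_{x'}|\le2d(x,x')$. For $\varepsilon>0$ the function $\rho_x$ is positive on the compact set $\{(y,y'):|f(x,y)-f(x,y')|\ge\varepsilon\}$. Hence
$$
\omega_x(\delta)=\sup\{|f(x,y)-f(x,y')|:\rho_x(y,y')\le\delta\}\to0\quad\text{as }\delta\to0.
$$

Fix $n$ and take a $(d,1/n)$-partition $(\varphi_i)$ on $X$ with centers $a_i$. For each $i$ take a finite $(\rho_{a_i},1/n)$-partition $(\psi_{i,j})_j$ on $Y$ with centers $y_{i,j}$. The function
$$
f_n(x,y)=\sum_i\sum_j\varphi_i(x)\psi_{i,j}(y)f(x,y_{i,j})
$$
is continuous. If $\varphi_i(x)\psi_{i,j}(y)>0$, then $\rho_x(y,y_{i,j})<3/n$. Thus $\|f_n^x-f^x\|\le\omega_x(3/n)\to0$ for every $x$.

Now put $d_n(x,x')=\|f_n^x-f_n^{x'}\|$ and take a $(d_n,1/n)$-partition $(h_{n,i})$ with centers $c_{n,i}$. Choose $x_{n,i}\in X$ with
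$$
\|f^{x_{n,i}}-f_n^{c_{n,i}}\|<\inf_{p\in X}\|f^p-f_n^{c_{n,i}}\|+1/n.
$$
If $h_{n,i}(x)>0$, then
$$
\|f^{x_{n,i}}-f^x\|\le2\|f^x-f_n^{c_{n,i}}\|+1/n\le2\|f^x-f_n^x\|+3/n.
$$
This proves $(iii)$.
\end{proof}

\begin{corollary}
Every weakly Moran space is a Moran space.
\end{corollary}

\begin{corollary}
Let $X$ be a subspace of $C_p(Y)$ for a compact space $Y$, for example a subset of a Banach space with the weak topology. Then the following conditions are equivalent: $X$ is weakly Moran; $X$ has the $B$-property; $X$ is a $PP$-space.
\end{corollary}

\begin{proof}
If $X$ is weakly Moran, then condition $(iii)$ for the evaluation on $X\times Y$ shows that $X$ is a $PP$-space. A $PP$-space has the $B$-property, and a space with the $B$-property is weakly Moran.
\end{proof}

\begin{remark}
Compactness in Theorem \ref{t:collapse} cannot be replaced by paracompactness. On the square of the Michael line, the characteristic function of $\{(x,x):x\notin\mathbb Q\}$ is separately continuous and of the second Baire class. It is not of the first class, since the irrationals are not an $F_\sigma$-set in the Michael line.
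\end{remark}

\section{Lebesgue classification and the Namioka property}

For $C\subseteq X\times Y$ write $C^x=\{y:(x,y)\in C\}$. Let $Y$ be compact and let $f:X\times Y\to\R$ be separately continuous. For a closed set $C\subseteq X\times Y$, an open interval $J$ and a point $p\in X$ put
$$
N(p,C,J)=\{x\in X:f^p(C^x)\subseteq J\}.
$$
This set is open, because its complement is the projection of a closed set along the compact factor.

Quarter-stratifiability is known to imply the $L$-property (see \cite[Section 1]{My}). With a compact factor there is a converse.

\begin{proposition}\label{p:lebesgue}
Let $Y$ be compact. A separately continuous function $f:X\times Y\to\R$ is of the first Lebesgue class if and only if there are open covers $(g(n,p):p\in X)$ of $X$ such that $f^{p_n}\to f^x$ pointwise whenever $x\in g(n,p_n)$ for all $n$. In particular, $Y$ has the $L$-property if and only if $C_p(Y)$ is quarter-stratifiable.
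\end{proposition}

\begin{proof}
If such covers exist, then for every nonempty closed $F\subseteq\R$ the usual formula
$$
f^{-1}(F)=\bigcap_m\bigcup_{n\ge m}\bigcup_{p\in X}g(n,p)\times\{y:\dist(f(p,y),F)<1/m\}
$$
shows that $f^{-1}(F)$ is a $G_\delta$-set.

Conversely, choose closed sets $C_k$ and rational open intervals $J_k$ such that $f^{-1}(J)=\bigcup\{C_k:J_k=J\}$ for every rational open interval $J$. The set $g(n,p)=\bigcap_{k\le n}N(p,C_k,J_k)$ is open and contains $p$. Let $x\in g(n,p_n)$ for all $n$, and let $f(x,y)\in J$. Take $k$ with $J_k=J$ and $(x,y)\in C_k$. Then $f(p_n,y)\in J$ for all $n\ge k$.

For the last assertion, apply this to the evaluation on $C_p(Y)\times Y$. Every separately continuous function on a product with $Y$ factors continuously through the evaluation.
\end{proof}

Call a real function {\it Souslin measurable} if the preimage of each open interval has the form $\bigcup_{\sigma\in\N^{\N}}\bigcap_nC_{\sigma|n}$ with closed sets $C_{\sigma|n}$. Baire measurable functions and functions of the first Lebesgue class are Souslin measurable. The last part of the next proof uses the familiar device of approximating $f^x$ by countably many locally constant maps; compare \cite{Sr}.

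\begin{theorem}\label{t:namioka}
Let $X$ be a Baire space and $Y$ a compact space. Every Souslin measurable separately continuous function $f:X\times Y\to\R$ has the Namioka property.
\end{theorem}

\begin{proof}
Fix Souslin representations of $f^{-1}(J)$ for all rational open intervals $J$. Let $\mathcal C$ be the countable family of finite intersections of the closed sets occurring in them. If $f(x,y)\in J$, there is a decreasing sequence $(C_n)$ in $\mathcal C$ with $(x,y)\in\bigcap_nC_n\subseteq f^{-1}(J)$. Since $Y$ is compact and $f^x$ is continuous, some $C=C_n$ satisfies
\begin{equation}\label{e:souslin}
y\in C^x\quad\text{and}\quad x\in N(x,C,J).
\end{equation}

Let $\Theta$ be the countable set of quadruples $\theta=(C,J,C',J')$, where $C,C'\in\mathcal C$ and $J,J'$ are rational open intervals. Put $N_\theta(p)=N(p,C,J)\cap N(p,C',J')$. Take a maximal disjoint family of nonempty open subsets of $X$, each of which either lies in some $N_\theta(p)$ or misses all of them. Its union $G_\theta$ is open and dense. There is a locally constant map $u_\theta:G_\theta\to X$ such that $x\in N_\theta(u_\theta(x))$ for all $x\in G_\theta\cap\bigcup_pN_\theta(p)$. Put $G=\bigcap_\theta G_\theta$.

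Let $x\in G$ and $f(x,y)\ne f(x,y')$. Choose disjoint rational open intervals $J,J'$ containing these values, and then sets $C,C'$ as in (\ref{e:souslin}). For $\theta=(C,J,C',J')$ we have $x\in N_\theta(x)$, and hence $x\in N_\theta(u_\theta(x))$. So $f(u_\theta(x),y)\in J$ and $f(u_\theta(x),y')\in J'$.

Thus the functions $f^{u_\theta(x)}$, $\theta\in\Theta$, separate any two points that $f^x$ separates. By the Stone--Weierstrass theorem, $f^x$ lies in the closed unital algebra that they generate. Enumerate the polynomials with rational coefficients in variables indexed by $\Theta$, and substitute $f^{u_\theta(x)}$ for the variables. We obtain locally constant maps $F_k:G\to C(Y)$ such that $\inf_k\|f^x-F_k(x)\|=0$ for every $x\in G$.

Let $\varepsilon>0$ and let $U\subseteq X$ be open and nonempty. Since $G\cap U$ is not meager, one of the sets $\{x\in G:\|f^x-F_k(x)\|\le\varepsilon\}$ is dense in a nonempty open set $V\subseteq U$. Shrinking $V$, we may assume that $F_k$ has a constant value $c$ on $V\cap G$. Continuity in the first variable gives $\|f^x-c\|\le\varepsilon$ for all $x\in V$.

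Therefore the map $x\mapsto f^x$ is norm continuous at the points of a dense $G_\delta$-set $A\subseteq X$. The function $f$ is continuous at all points of $A\times Y$.
\end{proof}

\begin{corollary}
If $X$ is a Baire space, $Y$ is compact, and one of them has the $L$-property, then every separately continuous function $X\times Y\to\R$ has the Namioka property.
\end{corollary}

\begin{remark}
Haydon's tree construction \cite{Ha} shows that Borel measurability is not enough. Let $T$ be the set of all functions from countable ordinals to $\N$, ordered by extension. Put $U_t=\{s:s\ge t\}$ and $L_t=\{s:s\le t\}$. Let $X$ be $T$ with the topology generated by the sets $U_t$ and their complements. Let $Y=T\cup\{\infty\}$ be the one-point compactification of $T$ with the interval topology, in which the sets $L_t$ are compact and open.

Every neighborhood of $t$ in $X$ contains $U_{t^\frown n}$ for all but finitely many $n$. Since increasing sequences in $T$ have upper bounds, $X$ is a Baire space. The characteristic function $f$ of the open set
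$$
\{(t,s)\in T\times T:s\le t\}=\bigcup_{t\in T}U_t\times L_t
$$
is separately continuous on $X\times Y$. But $(t^\frown n,t^\frown n)\to(t,\infty)$, so $f$ is discontinuous at every point of $X\times\{\infty\}$.
\end{remark}

\end{document}
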